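\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}

\title[Short proofs for stable polynomials]
{Short Proofs for Stable Polynomials over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez-P\'erez, Nicol\'as, Ostafe and Sadornil determined the quadratic
character of the resultants $\Res(f^{(n)},f')$ when all iterates $f^{(n)}$
of a polynomial $f$ are irreducible over a finite field of odd order. We
prove their theorem by exhibiting a square root of the resultant, up to an
explicit factor, and raising it to the $q$th power. The proof needs no
auxiliary lemmas, treats even and odd degrees together, and corrects an
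exponent in one case. We also give a short proof of their bound for the
number of such polynomials, with a better exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of an odd prime $p$. The iterates of a polynomial
$f\in\F_q[X]$ of degree $d\ge2$ are
\[
 f^{(0)}=X,\qquad f^{(n)}=f^{(n-1)}\circ f,\quad n\ge1,
\]
and $f$ is called \emph{stable} when all of them are irreducible over $\F_q$.

For $d=2$, Jones and Boston~\cite{JB} showed that stability is decided by
the quadratic characters of the points in the critical orbit. Ostafe and
Shparlinski~\cite{OS} combined this with character sums to bound the length
of that orbit, and G\'omez and Nicol\'as~\cite{GN} proved that there are
$O(q^{5/2}(\log q)^{1/2})$ stable quadratics.

For arbitrary $d$, the main theorem of G\'omez-P\'erez, Nicol\'as, Ostafe
and Sadornil~\cite[Theorem~3.2]{GNOS} says that stability prescribes the
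quadratic character of every resultant $\Res(f^{(n)},f')$. They use it to
bound the number of stable polynomials of degree $d$ by
$O(q^{d+1-1/\log(2d^2)})$, see~\cite[Theorem~5.3]{GNOS}. It has since been
applied in~\cite{Day,MOS,OST}.

The proof in~\cite{GNOS} passes to an extension field by Capelli's lemma,
applies Stickelberger's theorem there, converts a discriminant into a
resultant, and returns to $\F_q$ using the multiplicativity of resultants
and the fact that norms preserve nonsquares. Another route, followed for
special families in~\cite{AM}, combines Stickelberger's theorem with a
formula for the discriminant of a composition.

Our purpose is to replace these steps by a single computation. We multiply
the differences of those roots of $f^{(n)}$ which have the same image under
$f$. The square of this product is essentially $\Res(f^{(n)},f')$, and the
Frobenius map reverses exactly $d-1$ of its factors. The idea of letting
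Frobenius act on a product of differences comes from the classical proof of
the Pellet--Stickelberger theorem, see~\cite{Swan}. The point here is that,
with this choice of factors, the computation for $f^{(n)}$ is no longer
than the one for $f$.

We simplify the counting argument as well. We average over the conjugates
$f(X+t)-t$, so that the $n$th condition has degree less than $d$ in $t$,
whatever $n$ is. The exceptional polynomials are then counted by roots of
polynomials in one variable, with no multivariate factorisation or
B\'ezout bound.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:stab} proves
the main theorem and explains why one exponent in~\cite{GNOS} has to be
corrected; this matters only when $d$ is an odd multiple of $p$.
Section~\ref{sec:count}, which is not needed for the main theorem, contains
the count.

\section{Preliminaries}\label{sec:prelim}

Let $F=A\prod_{i=1}^{N}(X-\alpha_i)$ and $G=B\prod_{j=1}^{k}(X-\gamma_j)$
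be polynomials over $\F_q$, factored over $\overline{\F}_q$. By definition,
\[
 \Disc(F)=A^{2N-2}\prod_{i<j}(\alpha_i-\alpha_j)^2,\qquad
 \Res(F,G)=A^kB^N\prod_{i,j}(\alpha_i-\gamma_j).
\]
Grouping the last product by $i$ or by $j$ gives
\begin{equation}\label{eq:res}
 \Res(F,G)=A^k\prod_iG(\alpha_i)=(-1)^{kN}B^N\prod_jF(\gamma_j).
\end{equation}

The main theorem uses only two facts about finite fields,
see~\cite[Chapter~2]{LN}. The elements of $\F_q$ are the solutions of
$x^q=x$. If $\alpha$ is a root of an irreducible polynomial of degree $N$
over $\F_q$, then its roots are the distinct elements
$\alpha,\alpha^q,\ldots,\alpha^{q^{N-1}}$, and $\alpha^{q^N}=\alpha$.

For the count we also need the Weil bound~\cite[Theorem~5.41]{LN}. We write
$\chi$ for the quadratic character of $\F_q$, with $\chi(0)=0$.

\begin{lemma}\label{lem:weil}
If $P\in\F_q[T]$ is nonconstant and squarefree, then
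\[
 \Bigl|\sum_{t\in\F_q}\chi(P(t))\Bigr|\le(\deg P-1)\,q^{1/2}.
\]
\end{lemma}

\section{A necessary condition for stability}\label{sec:stab}

\begin{theorem}\label{thm:main}
Let $q$ be odd and let $f\in\F_q[X]$ be stable, of degree $d\ge2$ and with
leading coefficient $a$. Suppose that $k=\deg f'\ge1$.
\begin{enumerate}
\item For even $d$, the elements $\Disc(f)$ and $a^k\Res(f^{(n)},f')$,
$n\ge2$, are nonsquares in $\F_q$.
\item For odd $d$, the elements $\Disc(f)$ and
$(-1)^{(d-1)/2}a^{nk+1}\Res(f^{(n)},f')$, $n\ge1$, are nonzero squares
in $\F_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\ge1$ and put $m=d^{n-1}$, $N=d^n$. Write the roots of $f^{(n)}$ as
$\alpha_i=\alpha^{q^i}$, $0\le i<N$, and set
\[
 \delta=\prod_{\substack{0\le i<j<N\\ i\equiv j}}(\alpha_i-\alpha_j)\ne0,
\]
where congruences between indices are modulo $m$. Raising to the $q$th
power adds $1$ to each index, with $\alpha_N=\alpha_0$. This permutes the
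factors of $\delta$, except that the $d-1$ factors with $j=N-1$ become the
negatives of those with $i=0$. Hence $\delta^q=(-1)^{d-1}\delta$, and so
\begin{equation}\label{eq:delta}
 \delta^2\in\F_q^*,\quad\text{and it is a square in $\F_q$ exactly when
 $d$ is odd.}
\end{equation}

Each $f(\alpha_i)$ is a root of $f^{(n-1)}$, which is irreducible of degree
$m$, so $f(\alpha_i)=f(\alpha_i)^{q^m}=f(\alpha_{i+m})$. The $d$ distinct
elements $\alpha_j$ with $j\equiv i$ are therefore all the roots of
$f(X)-f(\alpha_i)$, whence
\[
 f'(\alpha_i)=a\prod_{j\equiv i,\ j\ne i}(\alpha_i-\alpha_j).
\]
Multiply over $i$. Each of the $N(d-1)/2$ factors of $\delta$ occurs once
with each sign. As $f^{(n)}$ has leading coefficient
$a^{1+d+\cdots+d^{n-1}}$, we get from~\eqref{eq:res}
\begin{equation}\label{eq:key}
 \Res(f^{(n)},f')=(-1)^{N(d-1)/2}\,a^{N+k(1+d+\cdots+d^{n-1})}\,\delta^2.
\end{equation}
Up to squares in $\F_q^*$, the factor in front of $\delta^2$ is $a^k$ if
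$d$ is even and $n\ge2$, and it is $(-1)^{(d-1)/2}a^{nk+1}$ if $d$ is odd.
For $n=1$ we also have $\Disc(f)=a^{2d-2}\delta^2$. All the assertions now
follow from~\eqref{eq:delta}.
\end{proof}

As in~\cite[Corollary~3.3]{GNOS}, the condition can be read on the critical
orbits.

\begin{corollary}\label{cor:orbit}
In the setting of Theorem~\ref{thm:main}, write
$f'=b\prod_{i=1}^k(X-\gamma_i)$ and $R_n=\prod_{i=1}^kf^{(n)}(\gamma_i)$.
\begin{enumerate}
\item For even $d$, the elements $(-1)^{d/2}a^kR_1$ and $a^kR_n$, $n\ge2$,
are nonsquares in $\F_q$.
\item For odd $d$, the elements $(-1)^{(d-1)/2+k}\,b\,a^{nk+1}R_n$,
$n\ge1$, are nonzero squares in $\F_q$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:res}, the left side of~\eqref{eq:key} is $(-1)^{kN}b^NR_n$.
Now use~\eqref{eq:delta}.
\end{proof}

We end the section with a comparison of the statements. In part~(2), the
exponent of $a$ printed in~\cite{GNOS}, and quoted in~\cite{Day,MOS,OST},
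is $(n-1)k+1$ instead of $nk+1$. The reason is an index slip: the proof
in~\cite{GNOS} takes the leading coefficient of $f^{(n-1)}$ to be
$a^{(d^n-1)/(d-1)}$, which is that of $f^{(n)}$. With the right value, that
proof also gives $nk+1$.

The two versions are equivalent whenever $a^k$ is a square. This covers all
monic $f$, and all odd $d$ prime to $p$, since then $k=d-1$. If $a^k$ is a
nonsquare, Theorem~\ref{thm:main} shows that the printed expression is a
nonsquare. In that case the printed version could hold only vacuously, that
is, if no such $f$ were stable. We do not claim this; over prime fields it
would be a case of the conjecture in~\cite{AM} that no polynomial of degree
divisible by $p$ is stable.

The discrepancy does occur for irreducible iterates. The polynomial
$f=-X^3+X^2-1$ has no root in $\F_3$. A root $\beta\in\F_{27}$ has trace
$1$ and satisfies $\beta^{13}=-1$ and $\beta^5=-1-\beta$. Thus $s=\beta^9$
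has trace $1$ and $s^2=1+\beta$. If $f(x)=\beta$ with $x\in\F_{27}$, then
$z=s/x$ satisfies $z-z^3=s$, which is impossible because $z-z^3$ has trace
$0$. So the roots of $f-\beta$ have degree $9$ over $\F_3$, and $f^{(2)}$
is irreducible. Here $a=-1$, $k=1$ and $\Res(f^{(2)},f')=1$. For $n=2$, our
expression equals $1$, while the printed one equals the nonsquare $-1$.

\section{Counting stable polynomials}\label{sec:count}

Let $S_d$ be the number of stable polynomials of degree $d\ge2$ over
$\F_q$. We first show that, for most polynomials, the critical orbits have
no early coincidences.

Given $g\in\F_q[X]$ of degree $d$, let $\gamma_1,\ldots,\gamma_k$ be the
roots of $g'$, listed with multiplicity, and put $\gamma_0=0$. Call $g$
\emph{good} if $g'$ is nonconstant and $g(\gamma_0),\ldots,g(\gamma_k)$ are
pairwise distinct. In particular, a good $g$ has $g'(0)\ne0$. The next
lemma is a variant of the known fact that a generic linear term separates
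critical values, see~\cite{KR}.

\begin{lemma}\label{lem:good}
The proportion of polynomials of degree $d$ which are not good is at most
$(d^2+1)/q$.
\end{lemma}

\begin{proof}
Write $g=\sum a_iX^i$. The proportion with $a_2=0$ is at most $1/q$. Fix
all coefficients except $a_1$, with $a_2\ne0$, and replace $a_1$ by an
indeterminate $Y$. Then $k\ge1$, and neither $g''\ne0$ nor $h=g-Xg'$
involves $Y$. Since $g(\gamma_i)=h(\gamma_i)$ for $0\le i\le k$, the product
\[
 \Delta=\prod_{\substack{0\le i,j\le k\\ i\ne j}}
 \bigl(g(\gamma_i)-g(\gamma_j)\bigr)
\]
is a symmetric polynomial over $\F_q$ in $\gamma_1,\ldots,\gamma_k$, of
degree at most $dk(k+1)\le d^2k$. Among their elementary symmetric
functions only the $k$th depends on $Y$, and it does so linearly. Hence
$\Delta\in\F_q[Y]$ has degree at most $d^2$. Every $a_1$ with
$\Delta(a_1)\ne0$ gives a good polynomial, so it remains to see that
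$\Delta\ne0$.

For $i\ge1$, the equation $g'(\gamma_i)=0$ expresses $Y$ as a polynomial in
$\gamma_i$. So $\gamma_i$ is transcendental over $\F_q$ and is not a root
of $Xg''$. Thus $\gamma_0,\ldots,\gamma_k$ are distinct, and the derivation
$D=\partial/\partial Y$ extends to the separable extension of $\F_q(Y)$
which they generate. For $0\le i\le k$ we have
\[
 D\bigl(g(\gamma_i)\bigr)=\gamma_i+g'(\gamma_i)\,D\gamma_i=\gamma_i,
\]
so the $g(\gamma_i)$ are distinct too.
\end{proof}

Multiplying by a scalar then separates the later points of the orbits.

\begin{lemma}\label{lem:scale}
Let $g$ be good and $K\ge1$. For all $\lambda\in\F_q^*$ outside a
proportion of at most $K^2d^{K+2}/q$, the elements
$(\lambda g)^{(n)}(\gamma_i)$, $1\le n\le K$, $1\le i\le k$, are pairwise
distinct.
\end{lemma}

\begin{proof}
These elements are the values at $Y=\lambda$ of the polynomials
\[
 u_{1,i}=Yg(\gamma_i),\qquad u_{n+1,i}=Yg(u_{n,i})
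\]
over $\overline{\F}_q$. Each $u_{n,i}$ is a multiple of $Y$ of degree less
than $d^n$. For multiples $u,v$ of $Y$ we have $g(u)-g(v)=(u-v)w$ with
$w\equiv g'(0)\not\equiv0\pmod Y$, so $g(u)=g(v)$ forces $u=v$.

Consequently, $u_{n,i}=u_{l,j}$ with $n\ge l$ implies
$u_{n-l+1,i}=Yg(\gamma_j)$. The coefficient of $Y$ on the left is $g(0)$ if
$n>l$, and $g(\gamma_i)$ if $n=l$. As $g$ is good, $n=l$ and $i=j$. Each of
the at most $K^2d^2/2$ pairs therefore excludes at most $d^K$ values of
$\lambda$. Since $q-1\ge q/2$, the lemma follows.
\end{proof}

We now detect the conditions of Corollary~\ref{cor:orbit} by character
sums, as in~\cite{GN,GNOS,OS}, but we sum over conjugates by translations.
Such conjugation is the usual normalisation of a quadratic, and its effect
on stability in any degree is recorded in~\cite{Day}. Logarithms are
natural.

\begin{theorem}\label{thm:count}
Let $0<c<\log2$. For all odd $q$ and all $d\ge2$,
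\[
 S_d=O\bigl(q^{d+1-c/\log(2d)}\bigr),
\]
where the implied constant depends only on $c$. In particular,
$S_d=O(q^{d+1-1/\log(2d^2)})$ with an absolute implied constant.
\end{theorem}

\begin{proof}
For $f$ of degree $d$, let $\tau(f)$ be the proportion of $t\in\F_q$ for
which $f_t(X)=f(X+t)-t$ is stable. Each map $f\mapsto f_t$ permutes the
polynomials of degree $d$, so the average of $\tau(f)$ is
$S_d/((q-1)q^d)$.

Fix $K\ge1$. If $g$ of degree $d$ and $\lambda\in\F_q^*$ are chosen
independently and uniformly, then $f=\lambda g$ is uniform and has the same
critical points as $g$. By Lemmas~\ref{lem:good} and~\ref{lem:scale}, for
all $f$ outside a proportion of at most $2K^2d^{K+2}/q$, the polynomials
\[
 P_n(T)=\prod_{i=1}^k\bigl(f^{(n)}(\gamma_i)-T\bigr)\in\F_q[T],
 \qquad 1\le n\le K,
\]
are nonconstant and have a squarefree product. Take such an $f$.

The critical points of $f_t$ are the $\gamma_i-t$, and
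$f_t^{(n)}(\gamma_i-t)=f^{(n)}(\gamma_i)-t$. The degrees and leading
coefficients of $f_t$ and $f_t'$ do not depend on $t$. So
Corollary~\ref{cor:orbit} provides signs $\varepsilon_n=\pm1$, independent
of $t$, such that $\chi(P_n(t))=\varepsilon_n$ whenever $f_t$ is stable.
Hence
\[
 \tau(f)\le\frac1{2^Kq}\sum_{t\in\F_q}\prod_{n=1}^K
 \bigl(1+\varepsilon_n\chi(P_n(t))\bigr)\le2^{-K}+dKq^{-1/2},
\]
by expanding the product and applying Lemma~\ref{lem:weil} to its $2^K-1$
nontrivial terms. Averaging over $f$, we obtain
\begin{equation}\label{eq:count}
 S_d/q^{d+1}\le2^{-K}+dKq^{-1/2}+2K^2d^{K+2}q^{-1}.
\end{equation}

Put $x=\log q/\log(2d)$. We have to show that $S_d/q^{d+1}=O(e^{-cx})$,
which is trivial for $x<3$. Otherwise take $K=\lfloor x\rfloor-2$. Then
$q\ge(2d)^{K+2}$, so both $dq^{-1/2}$ and $d^{K+2}q^{-1}$ are at most
$2^{-K}$. The right side of~\eqref{eq:count} is thus
$O(x^22^{-x})=O(e^{-cx})$. For the last assertion, take $c=2/3$ and note
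that $(2d)^3\le(2d^2)^2$.
\end{proof}

For $d=2$, Theorem~\ref{thm:count} gives $S_2\le q^{5/2+o(1)}$, which has
the same exponent as the slightly sharper bound of~\cite{GN}.

\begin{thebibliography}{99}

\bibitem{AM} O.~Ahmadi and K.~Monsef-Shokri, \emph{A note on the stability
of trinomials over finite fields}, arXiv:1810.03142.

\bibitem{Day} T.~Day, R.~DeLand, J.~Juul, C.~Thomas, B.~Thompson and
B.~Tobin, \emph{Dynamical irreducibility of certain families of polynomials
over finite fields}, arXiv:2409.10467.

\bibitem{GN} D.~G\'omez and A.~P.~Nicol\'as, \emph{An estimate on the
number of stable quadratic polynomials}, Finite Fields Appl. \textbf{16}
(2010), 401--405.

\bibitem{GNOS} D.~G\'omez-P\'erez, A.~P.~Nicol\'as, A.~Ostafe and
D.~Sadornil, \emph{Stable polynomials over finite fields}, Rev. Mat.
Iberoam. \textbf{30} (2014), 523--535. Statements and numbering are quoted
from arXiv:1206.4979.

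\bibitem{JB} R.~Jones and N.~Boston, \emph{Settled polynomials over finite
fields}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1849--1863; errata,
\textbf{148} (2020), 913--914.

\bibitem{KR} P.~Kurlberg and L.~Rosenzweig, \emph{Prime and M\"obius
correlations for very short intervals in $\F_q[x]$}, arXiv:1802.01215.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{MOS} L.~M\'erai, A.~Ostafe and I.~E.~Shparlinski, \emph{Dynamical
irreducibility of polynomials modulo primes}, arXiv:1905.11657.

\bibitem{OS} A.~Ostafe and I.~E.~Shparlinski, \emph{On the length of
critical orbits of stable quadratic polynomials}, Proc. Amer. Math. Soc.
\textbf{138} (2010), 2653--2656.

\bibitem{OST} A.~Ostafe, I.~E.~Shparlinski and D.~T.~Tran, \emph{On the
sparsity of primes preserving dynamical irreducibility of polynomials},
arXiv:2612.36848.

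\bibitem{Swan} R.~G.~Swan, \emph{Factorization of polynomials over finite
fields}, Pacific J. Math. \textbf{12} (1962), 1099--1106.

\end{thebibliography}

\end{document}
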